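# Nonlinear stability of a spherical gas bubble in an unbounded liquid: the full model without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a bubble of viscous, compressible, heat-conducting ideal gas in an unbounded viscous, incompressible, heat-conducting liquid, with surface tension. We prove that every small perturbation of the spherical equilibrium generates a unique global solution, which converges to the manifold of spherical equilibria. No symmetry, irrotationality or localization is assumed. For localized data the centre converges and the perturbation decays at the sharp rate $t^{-3/4}$. The time-averaged radius relaxes like $t^{-3/2}$, with an explicit coefficient. This answers, for the full liquid/gas model, the stability question of Lai and Weinstein, and shows that the exponential relaxation of the uniform-pressure approximation does not persist in that model.

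## 1. Introduction

### The model

The gas occupies a bounded domain $\Omega(t)\subset\mathbb R^3$ and the liquid occupies its exterior. Let $\Gamma=\partial\Omega$, let $n$ be the outer normal, and put $H=\operatorname{div}_\Gamma n$. The jump $[f]$ is the liquid trace minus the gas trace. With $D_t=\partial_t+v\cdot\nabla$, the density, velocity, pressure and temperature satisfy, in each phase,

$$
\begin{gathered}
D_t\rho+\rho\operatorname{div}v=0,\qquad \rho D_tv=\operatorname{div}\mathbb S(v)-\nabla p,\\
\rho c\,D_t\Theta+p\operatorname{div}v=\operatorname{div}(\kappa\nabla\Theta)+\mathbb S(v):\nabla v .
\end{gathered}\tag{1.1}
$$

In the gas, $p=R_g\rho\Theta$ and $\mathbb S(v)=2\mu_g(Dv-\frac13\operatorname{div}v\,I)+\zeta\operatorname{div}v\,I$, where $Dv$ is the symmetric gradient. In the liquid, $\rho=\rho_l$, $\operatorname{div}v=0$ and $\mathbb S(v)=2\mu_lDv$. The interface moves with the fluid, and

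$$
[v]=0,\qquad[\Theta]=0,\qquad[\kappa\partial_n\Theta]=0,\qquad[\mathbb S(v)-pI]n=\sigma Hn.\tag{1.2}
$$

At infinity, $(v,\Theta,p)\to(0,\Theta_\infty,p_\infty)$. The coefficients $c,\kappa$ are constant in each phase, with liquid values $c_l,\kappa_l$. All constants are positive, except that $\zeta\ge0$.

This is the full model of [LW1, §2]. We have included continuity of the tangential velocity and of the heat flux. These standard conditions are not listed there, but are needed to close the system.

For each gas mass there is one spherical rest state, up to translation. We choose units in which its radius, gas density and temperature equal $1$. The gas mass is then $4\pi/3$, and the gas pressure is

$$p=p_*\rho\Theta,\qquad p_*=p_\infty+2\sigma .$$

### The result

Let $\Sigma$ be the unit sphere. A state $(\Omega,\rho,v,\Theta)$ is *admissible* if:

- $\Omega=\{b+r\omega:\ \omega\in\Sigma,\ 0\le r<1+h(\omega)\}$, where $b$ is the barycentre of $\Omega$, and $\int_\Omega\rho=4\pi/3$;
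- $\operatorname{div}v=0$ in the liquid, the first three conditions in (1.2) hold, and $[\mathbb S(v)]n$ is parallel to $n$;
- its distance from equilibrium,
$$\mathcal N=\|h\|_{H^3(\Sigma)}+\|\rho-1\|_{H^2(\Omega)}+\|(v,\Theta-1)\|_{H^2(\mathbb R^3\setminus\Gamma)},$$
is finite.

The conditions on mass and barycentre only select the equilibrium with which we compare. Define the radius $R$ by $|\Omega|=\frac{4\pi}3R^3$. Write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and let $\mathbb P$ be the projection onto $\xi^\perp$. Strong solutions are defined in Section 3.

**Theorem.** *There are $\varepsilon_0,C>0$, depending only on the physical constants, such that every admissible state with $\mathcal N(0)\le\varepsilon_0$ generates a unique global strong solution of (1.1)–(1.2). It has the following properties.*

**(i) Asymptotic stability.** *$\mathcal N(t)\le C\mathcal N(0)$ for all $t\geq 0$, and $\mathcal N(t)\to0$ as $t\to\infty$.*

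**(ii) Rates.** *Suppose that, for some $\beta\in(0,\frac32]$,*
$$\ell_0(r):=\int_{|\xi|<r}\big(|\mathbb P\hat v_0|^2+|\widehat{\Theta_0-1}|^2\big)\,d\xi=O(r^{2\beta})\qquad(r\to0).$$
*Then $\mathcal N(t)=O(t^{-\beta/2})$. If $\beta>1$, then $b(t)=b_\infty+O(t^{(1-\beta)/2})$ for some $b_\infty\in\mathbb R^3$.*

**(iii) Sharpness and the relaxation law.** *Suppose $\Theta_0-1\in L^1$ and $\mathbb P\hat v_0\in L^\infty$; the latter holds if $v_0$ is integrable or radial. Then (ii) applies with $\beta=\frac32$. Let $\chi=\kappa_l/(\rho_lc_l)$, and let*
$$Q=\Big\{\int_{\mathbb R^3}\rho\big(\tfrac12|v|^2+c(\Theta-1)\big)+\sigma(|\Gamma|-4\pi)+p_\infty\big(|\Omega|-\tfrac{4\pi}3\big)\Big\}_{t=0}$$
*be the initial excess energy. Then $\liminf_{t\to\infty} t^{3/4}\|\Theta(t)-1\|_{L^2}\ge|Q|/C$. Moreover, as $\lambda\to\infty$,*
$$
\lambda^{3/2}\big(R(\lambda s)-1\big)\longrightarrow\frac{p_*}{3p_\infty+4\sigma}\cdot\frac{Q}{\rho_lc_l\,(4\pi\chi s)^{3/2}}\tag{1.3}
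$$
*in the sense of distributions in $s\in(0,\infty)$.*

The law (1.3) concerns time averages; we do not claim pointwise asymptotics for $R$. It does imply that $R(t)-1$ is not $o(t^{-3/2})$ when $Q\ne0$. An example is a slightly compressed round bubble released from rest at the ambient temperature.

### Previous results

Biro and Velázquez [BV] proved Lyapunov stability under radial perturbations for Prosperetti's approximation [P], in which the gas pressure is uniform and the liquid is isothermal. Lai and Weinstein [LW1, LW2] proved exponential stability in the same radial setting. Hao, Luo and Yang [HLY] treated a bounded liquid shell.

For nonradial irrotational perturbations of that approximation, [LW3] shows that the linearized shape modes are undamped without viscosity, and that the problem is ill-posed with viscosity. Shapiro and Weinstein [SW] proved linear nonradial stability for a polytropic bubble in a compressible inviscid liquid. Nonlinear stability without symmetry and well-posedness of the full model are both posed as open problems in [LW1, §1.3].

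For a barotropic compressible fluid and an incompressible fluid separated by a closed capillary interface, Denisova [D] proved local existence in $\mathbb R^3$. Solonnikov [So] proved stability of the rest state in a *bounded* vessel, using exponentially weighted estimates. See also [W] for a model with phase transition in a bounded domain. For the one-phase exterior problem, Shibata [Sh] proved global existence *without* surface tension. The paper [GG] surveys the one-phase theory and constructs self-intersecting bubbles far from the sphere.

To our knowledge, the theorem is the first global existence and stability result for the full model, even for radial data. It treats together a closed capillary interface, an unbounded liquid, vorticity and heat conduction in both phases. By (iii), the exponential decay used in bounded vessels is unavailable here.

### Method

We use Lagrangian coordinates on intervals of fixed length, with the mean curvature as an additional unknown. On each interval a strong norm contracts, up to a weak norm controlled by the exact nonlinear free energy. Relabelling and repeating gives global existence without any decay information. Decay then follows from Schonbek's Fourier splitting [Sc], applied to the momentum and entropy balances on all of $\mathbb R^3$.

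The anisotropic Lagrangian setting goes back to Solonnikov and Beale; see [Be, So]. We use standard Sobolev and variational parabolic theory [LM], Dirichlet regularity for the Lamé and Stokes systems, and solvability of the divergence equation [Ga].

## 2. The linear problem

### Notation and statement

Let $B$ be the unit ball, $B^e$ its exterior, and $N$ the outer normal on $\Sigma$. The space $H^m$, with norm $\|\cdot\|_m$, means $H^m(B)\oplus H^m(B^e)$, or one summand for functions defined in one phase. Put $\Lambda=1-\Delta_\Sigma$ and $|f|_s=\|\Lambda^{s/2}f\|_{L^2(\Sigma)}$, with inner product $(\cdot,\cdot)_s$.

We abbreviate $L^2(0,T;H^m)$ to $L^2H^m$, and similarly for other spaces, with $T\ge3$. **Constants $C$, and those implicit in $\lesssim$, are independent of $T$** until $T$ is fixed in Section 4.

Set
$$P^m=L^2H^m\cap H^{m/2}L^2,\qquad P_\Sigma=L^2H^{3/2}(\Sigma)\cap H^{3/4}L^2(\Sigma).$$
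By [LM], $P^3\subset H^1H^1\cap CH^2$ and $P^2\subset H^{1/2}H^1\cap CH^1$. The maps $\nabla:P^3\to P^2$, $\nabla:P^2\to P^1$, $\partial_t:P^3\to P^1$ and the trace $P^2\to P_\Sigma\subset CH^{1/2}(\Sigma)$ are bounded.

Let $\bar\rho=1$ in $B$, $\bar\rho=\rho_l$ in $B^e$, and $\bar c=\bar\rho c$. The linear system for $U=(u,\theta,\varrho,k)$ is

$$
\begin{aligned}
&\bar\rho u_t-\operatorname{div}\mathbb S(u)+\nabla q=f,\qquad \bar c\theta_t-\kappa\Delta\theta+p_*1_B\operatorname{div}u=f'&&\text{in }B\cup B^e,\\
&q=p_*(\varrho+\theta),\qquad\varrho_t+\operatorname{div}u=g_1&&\text{in }B,\\
&\operatorname{div}u=\operatorname{div}G&&\text{in }B^e,\\
&[\mathbb S(u)-qI]N=\sigma kN+g,\qquad[\kappa\partial_N\theta]=g'&&\text{on }\Sigma,\\
&k_t+(\Delta_\Sigma+2)(u\cdot N)=g_2&&\text{on }\Sigma.
\end{aligned}\tag{2.1}
$$

The solution space $\mathbb E$ is defined by
$$u,\theta\in P^3,\quad[u]=0,\quad[\theta]=0,\quad\varrho\in H^1H^2,\quad k\in L^2H^{3/2}(\Sigma)\cap H^1H^{1/2}(\Sigma).$$
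The liquid pressure is an auxiliary unknown with $q\in L^2L^6$ and $\nabla q\in L^2H^1$.

The space $\mathbb F$ of data $F=(f,f',g,g',g_1,g_2,G)$ is defined by
$$f,f'\in P^1,\quad g,g'\in P_\Sigma,\quad g_1,\operatorname{div}G\in L^2H^2,\quad g_2\in L^2H^{1/2}(\Sigma),\quad G\in H^{3/2}L^2 .$$

At a fixed time we use a strong and a weak norm:
$$\|U\|_{\rm s}=\|(u,\theta,\varrho)\|_2+|k|_1,\qquad\|U\|_{\rm w}=\|(u,\theta,\varrho)\|_0+|k|_{-3/2}.$$
Elements of $\mathbb E$ are continuous in time in the strong norm. We call $U_0$ *compatible* with $F$ if $u_0,\theta_0$ have no jump, $\operatorname{div}u_0=\operatorname{div}G(0)$ in $B^e$, the vector $[\mathbb S(u_0)]N-g(0)$ is parallel to $N$, and $[\kappa\partial_N\theta_0]=g'(0)$.

**Proposition 2.1.** *For compatible data, (2.1) has a unique solution in $\mathbb E$ with $U(0)=U_0$. Uniqueness also holds on every initial subinterval. Moreover,*
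$$\|U\|_{\mathbb E}\le C_T\big(\|U_0\|_{\rm s}+\|F\|_{\mathbb F}\big),\tag{2.2}$$
$$\Big(\int_0^T\|U\|_{\rm s}^2\,dt\Big)^{1/2}\le C\|U_0\|_{\rm s}+C_T\big(\|U_0\|_{\rm w}+\|F\|_{\mathbb F}\big).\tag{2.3}$$

The essential point is that the first constant in (2.3) does not depend on $T$.

### Two stationary lemmas

Let $V=\{\varphi\in H^1(\mathbb R^3)^3:\operatorname{div}\varphi=0\text{ in }B^e\}$. Let $V_0$ be its closure in $L^2(\bar\rho\,dy)$, and put $a(u,\varphi)=\int\mathbb S(u):\nabla\varphi$. The identity
$$\int_{\mathbb R^3}\big|D\varphi-\tfrac13\operatorname{div}\varphi\,I\big|^2=\tfrac12\|\nabla\varphi\|_0^2+\tfrac16\|\operatorname{div}\varphi\|_0^2\tag{2.4}$$
gives $a(\varphi,\varphi)\gtrsim\|\nabla\varphi\|_0^2$ on $V$. By Sobolev's inequality, $\|\nabla\varphi\|_0$ controls the $H^1$ norm on any fixed ball. We use this repeatedly.

Rotations $O$ act on vector fields by $\varphi\mapsto O\varphi(O^{-1}\cdot)$, and on scalars by composition. They preserve $V$ and $a$. Denote their generators by $Z_1,Z_2,Z_3$.

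**Lemma 2.2.** *Let $f\in H^1$ and $g\in H^{3/2}(\Sigma)$. Suppose $u\in V$ satisfies $a(u,\varphi)=\int f\cdot\varphi-\int_\Sigma g\cdot\varphi$ for all $\varphi\in V$. Then there is $q\in L^6$, vanishing in $B$, such that $-\operatorname{div}\mathbb S(u)+\nabla q=f$ in each phase, $[\mathbb S(u)-qI]N=g$, and*
$$\|u\|_3+\|\nabla q\|_1\lesssim\|f\|_1+|g|_{3/2}+\|u\|_0 .$$
*The analogous estimate holds for the scalar form $\int\kappa\nabla\theta\cdot\nabla\psi$ on $H^1(\mathbb R^3)$.*

*Proof.* Testing with $u$ bounds $\|u\|_1$. We may therefore add $\int\bar\rho u\cdot\varphi$ to both sides, which makes the form coercive. Extend the exterior force to $H^1(\mathbb R^3)$ and subtract the corresponding $H^3(\mathbb R^3)$ solution of the whole-space Stokes resolvent system. This reduces the lemma to the coercive problem with $f=0$ in $B^e$.

Two rotational derivatives of the right side now belong to $V'$. Indeed, $Z_iZ_jg\in H^{-1/2}(\Sigma)$. Also $Z_iZ_jf$ acts by $\varphi\mapsto-\int_BZ_jf\cdot Z_i\varphi$, since rotations are tangent to $\Sigma$.

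The solution operator $V'\to V$ commutes with rotations. Difference quotients therefore give $Z_iZ_ju\in V$, and hence $u|_\Sigma\in H^{5/2}(\Sigma)$, with the required bound. Dirichlet regularity for the Lamé system in $B$ and the Stokes resolvent system in $B^e$ gives the estimate. Integration by parts gives the jump condition. The scalar proof is the same. ∎

Define
$$\langle\mathcal B(z,k),\varphi\rangle=p_*\int_Bz\operatorname{div}\varphi-\sigma\int_\Sigma k\,\varphi\cdot N .$$
Solutions of (2.1) satisfy, for $\varphi\in V$,
$$\int\bar\rho u_t\cdot\varphi+a(u,\varphi)=\langle\mathcal B(\varrho+\theta,k),\varphi\rangle+\int f\cdot\varphi-\int_\Sigma g\cdot\varphi.\tag{2.5}$$

**Lemma 2.3.** *(a) For $\varphi\in V$, the quantity $|\langle\mathcal B(z,k),\varphi\rangle|$ is bounded both by $C(\|z\|_0+|k|_{-1/2})\|\nabla\varphi\|_0$ and by $C(\|z\|_1+|k|_{1/2})\|\varphi\|_0$.*

*(b) Suppose $\int_B\alpha_1=\int_\Sigma\alpha_2=4\pi m$. Then there is $\varphi\in V$ with $\operatorname{div}\varphi=\alpha_1$ in $B$, $\varphi\cdot N=\alpha_2$ on $\Sigma$, $\varphi=my/|y|^3$ for $|y|>2$, and $\|\varphi\|_1\lesssim\|\alpha_1\|_0+|\alpha_2|_{1/2}$.*

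*Proof.* The first bound in (a) is the trace theorem. For the second, integrate by parts in $B$ and use
$$\int_\Sigma\psi\,\varphi\cdot N=-\int_{B^e}\nabla\psi\cdot\varphi\qquad(\psi\in H^1(B^e),\ \varphi\in V).\tag{2.6}$$
For (b), solve the divergence equation in $B$ with boundary value $\alpha_2N$. Outside $B$, add to $my/|y|^3$ a solenoidal field in $\{1<|y|<2\}$ with boundary values $(\alpha_2-m)N$ and $0$. ∎

### Proof of Proposition 2.1

Write $\mathcal R$ for any bound of the form on the right of (2.3). Put $\|u\|_W=\|u\|_{L^2H^3}+\|u_t\|_{L^2H^1}$.

**Step 1: the decoupled problem.** We first find $u^1,\theta^1\in P^3$, with initial values $u_0,\theta_0$, solving the velocity and temperature equations of (2.1) with $p_*$ and $\sigma$ replaced by zero.

Project $G$ in $L^2(B^e)$ onto the gradients of functions vanishing on $\Sigma$. The projection has divergence $\operatorname{div}G$. It belongs to $H^{3/2}L^2$, and by elliptic regularity to $L^2H^3$. Extend it to $\mathbb R^3$ by an operator bounded on $L^2$ and $H^3$, and subtract it. This preserves compatibility and reduces the problem to $G=0$.

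Extend $e^{-t}f$ and $e^{-t}g$ to $t\in\mathbb R$ and take Fourier transforms in time, denoted by tildes. Lax–Milgram solves
$$(1+i\tau)\int\bar\rho\tilde u\cdot\varphi+a(\tilde u,\varphi)=\int\tilde f\cdot\varphi-\int_\Sigma\tilde g\cdot\varphi\qquad(\varphi\in V).$$
Put $\lambda=|1+i\tau|$. Testing with the conjugate of $\tilde u$ and using $|\tilde u|_0^2\lesssim\|\tilde u\|_0\|\tilde u\|_1$ gives
$$\lambda^{3/2}\|\tilde u\|_0+\lambda\|\tilde u\|_1\lesssim\lambda^{1/2}\|\tilde f\|_0+\lambda^{3/4}|\tilde g|_0 .$$
Invert the transform and multiply by $e^t$. By Plancherel and Lemma 2.2, this gives a particular solution $u^F$ with $\|u^F\|_{P^3}\le C_T\|F\|_{\mathbb F}$.

Let $A\ge0$ be the self-adjoint operator of the form $a$ in $V_0$. By compatibility, $w_0=u_0-u^F(0)$ lies in $V\cap H^2$ and $[\mathbb S(w_0)]N$ is parallel to $N$. Integration by parts and (2.6) show that $w_0\in D(A)$ and $\|Aw_0\|_0\lesssim\|w_0\|_2$.

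For $w=e^{-tA}w_0$, the spectral theorem gives
$$\|w_t\|_{L^2V}+\|w_{tt}\|_{L^2V'}\lesssim\|w_0\|_2,\qquad\|w\|_{L^2L^2}\lesssim\sqrt T\,\|w_0\|_0 .$$
Lemma 2.2 bounds $w$ in $L^2H^3$. Since $L^2V\cap H^1V'\subset H^{1/2}V_0$, we have $w\in P^3$. Set $u^1=u^F+w$, and construct $\theta^1$ in the same way. Then $(u^1,\theta^1)$ satisfies the bound (2.2) in $P^3$, and
$$\|(u^1,\theta^1)\|_W\le\mathcal R,\qquad\|(u^1,\theta^1)\|_{L^2L^2}\le C_T\big(\|U_0\|_{\rm w}+\|F\|_{\mathbb F}\big).\tag{2.7}$$

**Step 2: the remainder.** Now write $u=u^1+w$ and $\theta=\theta^1+\vartheta$. We need $w\in V$, $w(0)=0$, $\vartheta(0)=0$ and, for all $\varphi\in V$ and $\psi\in H^1(\mathbb R^3)$,

$$
\begin{aligned}
\int\bar\rho w_t\cdot\varphi+a(w,\varphi)&=\langle\mathcal B(\varrho+\vartheta+\theta^1,k),\varphi\rangle,\\
\int\bar c\,\vartheta_t\psi+\int\kappa\nabla\vartheta\cdot\nabla\psi&=-p_*\int_B\psi\operatorname{div}(w+u^1),\\
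\varrho_t+\operatorname{div}w&=G_1:=g_1-\operatorname{div}u^1,\\
k_t-(\Lambda-3)(w\cdot N)&=G_2:=g_2+(\Lambda-3)(u^1\cdot N).
\end{aligned}\tag{2.8}
$$

Testing the four equations with $w$, $\vartheta$, $p_*\varrho$ and $\sigma\Lambda^{-1}k$ gives

$$
\begin{aligned}
&\frac12\frac d{dt}\Big(\int\bar\rho|w|^2+\int\bar c\,\vartheta^2+p_*\|\varrho\|_0^2+\sigma|k|_{-1}^2\Big)+a(w,w)+\int\kappa|\nabla\vartheta|^2\\
&\qquad=p_*\int_B\big(\theta^1\operatorname{div}w-\vartheta\operatorname{div}u^1+\varrho G_1\big)+\sigma(k,G_2-3w\cdot N)_{-1}.
\end{aligned}\tag{2.9}
$$

With zero data, (2.9) and Gronwall's lemma prove the uniqueness assertions.

Let $\Pi_L$ be the projection onto angular momenta at most $L$ for the rotation action. It is an orthogonal projection in every rotation-invariant Hilbert norm, converges strongly to the identity, and commutes with (2.8). The operator $\mathcal C=1-\sum Z_i^2$ also commutes with (2.8). It is bounded on the range of $\Pi_L$, and equals $\Lambda$ on scalar functions on $\Sigma$. We first replace the data in (2.8) by their projections.

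**Step 3: an estimate uniform in $T$ and $L$.** For a solution in the range of $\Pi_L$, define

$$
\begin{aligned}
K&=\|U_0\|_{\rm s}+\|(u^1,\theta^1)\|_W+\|g_1\|_{L^2H^2}+\|g_2\|_{L^2H^{1/2}},\\
J&=\|(w,\vartheta)\|_{L^2H^2}+\|\varrho\|_{L^2H^1}+\|k\|_{L^2H^{1/2}},\\
Y&=\|(w,\vartheta)\|_W+\|\varrho\|_{H^1H^2}+\|k\|_{L^2H^{3/2}}+\|k_t\|_{L^2H^{1/2}}.
\end{aligned}
$$

We claim that $Y\lesssim K+J$.

*(a) Time derivatives.* Test the first two equations with $w_t$ and $\vartheta_t$, using the second bound in Lemma 2.3(a). Together with the last two equations, this gives
$$\|(w_t,\vartheta_t,\varrho_t)\|_{L^2L^2}+\|k_t\|_{L^2H^{-1/2}}\lesssim K+J .$$
The same lemma gives $\|(w_t,\vartheta_t)(0)\|_0\lesssim K$.

Now differentiate only the first two equations in time, and test with $w_t$ and $\vartheta_t$ again. Use the first bound in Lemma 2.3(a) and the identity $\int_B\psi\operatorname{div}w_t=-\int_{\mathbb R^3}w_t\cdot\nabla\psi$. The result is
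$$\sup_t\|(w_t,\vartheta_t)\|_0+\|(w_t,\vartheta_t)\|_{L^2H^1}\lesssim K+J.\tag{2.10}$$

*(b) Angular derivatives.* Put
$$Y_1=\|\nabla\mathcal C(w,\vartheta)\|_{L^2L^2},\qquad Y_2=\|\mathcal C\varrho\|_{L^2L^2}+\|k\|_{L^2H^{3/2}}.$$
Apply $\mathcal C$ to (2.8) and use (2.9). The last term becomes $\sigma(k,G_2-3w\cdot N)_1$, which is at most $\sigma|k|_{3/2}|G_2-3w\cdot N|_{1/2}$. The other forcing terms are integrals over $B$, where $\mathcal C:H^2\to L^2$ is bounded. Hence
$$Y_1^2\lesssim K^2+KY_1+(K+J)Y_2 .$$

Next test the equation for $\mathcal Cw$ with the fields of Lemma 2.3(b) having $m=0$. They are supported in $|y|\le2$, so one integration by parts gives $|\int\bar\rho\,\mathcal Cw_t\cdot\varphi|\lesssim\|w_t\|_1\|\varphi\|_1$. This bounds $\mathcal C\varrho$ in $L^2$ and $\Lambda k$ in $H^{-1/2}$, modulo their means. Those means equal the means of $\varrho$ and $k$, which are controlled by $J$. With (2.10) we obtain $Y_2\lesssim Y_1+K+J$. Therefore $Y_1+Y_2\lesssim K+J$.

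*(c) Normal derivatives of the density.* We combine the momentum and continuity equations, as in Matsumura–Nishida [MN]. Taking the divergence of the momentum equation in $B$ gives, with $\nu=\frac43\mu_g+\zeta$,
$$\nu\,\partial_t\Delta\varrho+p_*\Delta\varrho=\nu\Delta G_1-\operatorname{div}w_t-p_*\Delta(\vartheta+\theta^1).$$
This damped ordinary differential equation yields $\|\Delta\varrho\|_{L^2L^2}\lesssim K+J$. Furthermore,
$$\|\varrho\|_2\lesssim\|\Delta\varrho\|_0+\|\mathcal C\varrho\|_0 .$$
In $|y|<\frac34$ this is interior regularity. In $\frac12<|y|<1$, the formula $\Delta=r^{-1}\partial_r^2r+r^{-2}\Delta_\Sigma$ bounds $\partial_r^2(r\varrho)$, and mixed derivatives follow by one-dimensional interpolation on each spherical harmonic. Thus $\|\varrho\|_{L^2H^2}\lesssim K+J$.

*(d) Conclusion.* Apply Lemma 2.2 to $w$, with
$$f=-\bar\rho w_t-p_*1_B\nabla(\varrho+\theta),\qquad g=\big(\sigma k-p_*(\varrho+\theta)\big)N .$$
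Apply its scalar version to $\vartheta$. This bounds $(w,\vartheta)$ in $L^2H^3$. The last two equations of (2.8) then bound $\varrho_t$ and $k_t$, proving the claim.

Let $J_0=\|(w,\vartheta,\varrho)\|_{L^2L^2}+\|k\|_{L^2H^{-1}}$. Spatial interpolation gives $J\le\epsilon Y+C_\epsilon J_0$, so $Y\lesssim K+J_0$. By (2.9) and Gronwall's lemma,
$$J_0\le C_T\big(\|\varrho_0\|_0+|k_0|_{-1}+\|(u^1,\theta^1)\|_{L^2H^2}+\|(g_1,g_2)\|_{L^2L^2}\big).$$
In particular $Y\le C_TK$. Now interpolate again, with a parameter depending on $T$:
$$C_T|k_0|_{-1}\le|k_0|_1+C_T'|k_0|_{-3/2},\qquad C_T\|\cdot\|_2\le\|\cdot\|_3+C_T'\|\cdot\|_0 .$$
Together with (2.7), this gives $Y\le\mathcal R$.

**Step 4: existence.** Fix $L$. Given $(w,\vartheta)$ in the range of $\Pi_L$ with zero initial value, integrate the last two equations of (2.8) to obtain $(\varrho,k)$. Insert these functions into the right sides of the first two equations, and solve for a new pair $(w^+,\vartheta^+)$. The right sides are $H^1$ in time with values in the dual spaces, and are in $L^2$ initially. So variational parabolic theory justifies the computations in (a).

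For the difference of two inputs, put
$$e(t)=\|(w,\vartheta)\|_{W(0,t)}^2+\sup_{s\le t}\|(w_t,\vartheta_t)(s)\|_0^2 .$$
At time $s$, the squares of $\|(w,\vartheta,\varrho)\|_2$, $\|(w_t,\vartheta_t,\varrho_t)\|_0$, $|k|_{3/2}$ and $|k_t|_{-1/2}$ are at most $C_{L,T}\,e(s)$. Here we use the zero initial values and the fact that $k$ ranges in a finite-dimensional space. Estimates (a) and (d) therefore give $e^+(t)\le C_{L,T}\int_0^te(s)\,ds$. Hence a power of the map is a contraction.

The estimate $Y\le C_TK$, applied to differences, lets us pass to the limit $L\to\infty$. The differentiated equations bound $w_{tt}$ and $\vartheta_{tt}$ in the dual spaces, so $w,\vartheta\in P^3$ as in Step 1. Lemma 2.2 supplies the pressure. Estimates (2.2) and (2.3) follow. ∎

## 3. Nonlinear solutions on a fixed time interval

### Recovering the interface from its curvature

For a radial graph with small $h$,
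$$H-2=-(\Delta_\Sigma+2)h+E_1(h,\nabla h):\nabla^2h+E_2(h,\nabla h),\tag{3.1}$$
where $E_j$ is smooth and vanishes to order $j$ at zero. The kernel of $\Delta_\Sigma+2$ consists of the first spherical harmonics. The barycentre condition $\int_\Sigma(1+h)^4\omega=0$ shows that the projection of $h$ onto this kernel is $O(|h|_0^2)$.

**Lemma 3.1.** *Let $X:\Sigma\to\mathbb R^3$ be sufficiently close to the identity in $H^{5/2}$. Suppose that the curvature of $X(\Sigma)$ satisfies $k=H\circ X-2\in H^1(\Sigma)$. Then $X(\Sigma)$ is a radial graph about the barycentre $b$ of the enclosed region, and $|h|_3\lesssim|k|_1$.*

*Proof.* We have $H^{5/2}(\Sigma)\subset W^{2,4}\subset C^1$. Thus $(X-b)/|X-b|$ is a $W^{2,4}$ diffeomorphism close to the identity. Consequently $h$ exists and is small in $W^{2,4}$, and $|H-2|_1\lesssim|k|_1$ in graph coordinates.

Functions in $W^{1,4}(\Sigma)$ multiply both $L^2$ and $H^1$. Hence $\Lambda+E_1:\nabla^2$ is invertible from $H^2$ to $L^2$ and from $H^3$ to $H^1$. By (3.1), $h\in H^3$. Inverting $\Delta_\Sigma+2$ off its kernel gives $|h|_3\lesssim|k|_1+\|h\|_{W^{2,4}}|h|_3$. The last term is absorbed. ∎

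### Lagrangian formulation

Take a small admissible state with $b=0$, and write $\mathcal N_0=\mathcal N(0)$. Extend $hN$ to obtain a diffeomorphism $X_0$ of $\mathbb R^3$ with $X_0=(1+h)N$ on $\Sigma$ and $\|X_0-\mathrm{id}\|_3\lesssim|h|_3$. Set
$$X=X_0+\int_0^tu\,ds,\qquad U=(u,\theta,\varrho,k)=(v,\Theta-1,\rho-1,H-2)\circ X .$$
Then $\|U_0\|_{\rm s}\lesssim\mathcal N_0$.

A **strong solution** is a solution such that, on every finite time interval, $U\in\mathbb E$, each $X(t)$ is a bi-Lipschitz homeomorphism, and $(p-p_\infty)\circ X$ has in the liquid the regularity required of $q$ in Section 2.

This class is unchanged by a time-independent bi-Lipschitz relabelling $\psi$ with $\psi(B)=B$ and $\nabla\psi-I\in H^2$. Indeed, composition with $\psi$ preserves $H^m$ for $m\le3$, and the corresponding trace spaces.

**Proposition 3.2.** *For each $T\ge3$ there is $\delta_T>0$ such that, if $\mathcal N_0\le\delta_T$, a strong solution exists on $[0,T]$. Its states are admissible, and it solves (2.1) with*
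$$\|U\|_{\mathbb E}\le C_T\mathcal N_0,\qquad\|F\|_{\mathbb F}\le C_T\mathcal N_0^2,\qquad\mathcal N(t)\le C\|U(t)\|_{\rm s}.\tag{3.2}$$
*Any strong solution with the same initial state agrees with it near $t=0$.*

*Proof.* Let $M=\nabla X$ and $\nabla^X=M^{-\top}\nabla$, and define $\operatorname{div}^X$ and $\mathbb S^X$ accordingly. Put $\rho^X=\bar\rho+1_B\varrho$.

The curvature $\mathcal H(X)=-g^{ij}\partial_i\partial_jX\cdot n$ is a smooth map from a neighbourhood of the identity in $H^{5/2}(\Sigma)$ to $H^{1/2}(\Sigma)$. This holds because $H^{3/2}(\Sigma)$ is an algebra that multiplies $H^{1/2}(\Sigma)$. Its derivative at the identity is $u\mapsto-(\Delta_\Sigma+2)(u\cdot N)$. Given the initial value, the equation $k_t=\mathcal H'(X)u$ is equivalent to $k=\mathcal H(X)-2$.

Multiply the momentum equation and the stress condition by $M^\top$, noting that $n\circ X$ is parallel to $M^{-\top}N$. The liquid pressure then appears only linearly. The system becomes (2.1) with

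$$
\begin{aligned}
f&=\bar\rho u_t-\operatorname{div}\mathbb S(u)-M^\top\big(\rho^Xu_t-\operatorname{div}^X\mathbb S^X(u)\big)-p_*1_B\nabla(\varrho\theta),\\
f'&=-c1_B\varrho\theta_t+\kappa(\operatorname{div}^X\nabla^X-\Delta)\theta+\mathbb S^X(u):\nabla^Xu\\
&\qquad+p_*1_B\big(\operatorname{div}u-(1+\varrho)(1+\theta)\operatorname{div}^Xu\big),\\
g&=[\mathbb S(u)]N-M^\top[\mathbb S^X(u)]M^{-\top}N-p_*\varrho\theta N,\\
g'&=[\kappa\nabla\theta]\cdot N-[\kappa\nabla^X\theta]\cdot M^{-\top}N,\\
g_1&=\operatorname{div}u-(1+\varrho)\operatorname{div}^Xu,\qquad g_2=\big(\mathcal H'(X)-\mathcal H'(\mathrm{id})\big)u,\\
G&=\big(I-(\det M)M^{-1}\big)u .
\end{aligned}
$$

In $g$ and $g'$, the factors of $M$ outside the brackets are gas-side traces.

*Estimates.* We use two product rules.

1. The algebra $\mathcal A=H^1H^2$ multiplies $L^2H^m$ for $m\le2$, and also $H^1L^2$. By interpolation it multiplies $P^1$ as well as $P^2$.
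2. We have $P^2\cdot P^2\subset P^1$. The $L^2H^1$ bound follows from $\|zz'\|_1\lesssim\|z\|_1\|z'\|_2$. For the $H^{1/2}L^2$ bound, apply $\|zz'\|_0\lesssim\|z\|_1\|z'\|_1$ to time differences and use $P^2\subset H^{1/2}H^1\cap CH^1$.

Both $\varrho$ and $M-I$ lie in $\mathcal A$, with norm at most $C_T(\mathcal N_0+\|U\|_{\mathbb E})$. The two rules, the trace theorem and the smoothness of $\mathcal H$ handle every component except $G$.

Write $G=\alpha u$, where $\alpha\in\mathcal A$ and $\alpha_t\in P^2$. Then $G_t=\alpha u_t+\alpha_tu\in P^1$. By Piola's identity, $\operatorname{div}G=\operatorname{tr}(\alpha\nabla u)\in L^2H^2$.

Thus $F$ is a smooth function of $(X_0-\mathrm{id},U)\in H^3\times\mathbb E$ near zero. It vanishes when $U=0$ and has no linear part. For $\mathcal N_0,\|U\|_{\mathbb E},\|U'\|_{\mathbb E}\le\delta$ with $\delta$ small, we obtain
$$\|F(U)-F(U')\|_{\mathbb F}\le C_T\delta\|U-U'\|_{\mathbb E}.\tag{3.3}$$

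*Fixed point.* Let $\mathcal K=\{U\in\mathbb E:U(0)=U_0,\ \|U\|_{\mathbb E}\le\delta\}$. This set is nonempty when $\mathcal N_0\ll\delta$. To see this, extend $(u_0,\theta_0)|_{B^e}$ to $H^2(\mathbb R^3)$ and evolve it by the heat semigroup. Evolve the remainder in $B$ by the Dirichlet heat semigroup. Take $\varrho=\varrho_0$ and $k=e^{-t\sqrt\Lambda}k_0$.

Admissibility implies that $U_0$ is compatible with $F(U)$ for every $U\in\mathcal K$. By (2.2) and (3.3), solving (2.1) with data $F(U)$ defines a contraction of $\mathcal K$, if first $\delta$ and then $\mathcal N_0$ are small. Its fixed point satisfies the first two bounds in (3.2).

Since $X-\mathrm{id}$ is small in $H^3$ and has no jump, $X(t)$ is bi-Lipschitz. Lemma 3.1 gives the last bound in (3.2). Mass is conserved, and the compatibility conditions hold at every time by continuity.

*Uniqueness.* Functions vanishing near $t=0$ are dense in $\{U\in\mathbb E:U(0)=0\}$. Indeed, each component space has the form $L^2(0,T;\mathcal Y_1)\cap H^s(0,T;\mathcal Y_0)$, with Hilbert spaces $\mathcal Y_1\subset\mathcal Y_0$ and $s\in\{1,\frac32\}$. Spectral projections of a positive self-adjoint operator with domain $\mathcal Y_1$ reduce the assertion to $\mathcal Y_1=\mathcal Y_0$. That case is the characterization of $H^s_0$ in [LM, Ch. 1, §11].

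Extend a second strong solution to an element $\tilde U\in\mathbb E$, and apply this density statement to $\tilde U-U$. It shows that some element of $\mathcal K$ agrees with $\tilde U$ on an interval $(0,\tau)$. The set of all such elements is closed. It is invariant under the contraction, because $F$ is causal and the linear problem has uniqueness on $(0,\tau)$. Hence it contains the fixed point. ∎

## 4. Global existence

### The free energy

We use the classical ballistic free energy (see [FN]), with the interface terms of [BV, LW1]:
$$\mathcal E=\int\rho\Big(\frac{|v|^2}2+c(\Theta-1-\log\Theta)\Big)+p_*\int_\Omega\rho\log\rho+\sigma(|\Gamma|-4\pi)+p_\infty\Big(|\Omega|-\frac{4\pi}3\Big).$$
Its dissipation is
$$\mathcal D=\int\varsigma,\qquad\varsigma=\frac{\mathbb S(v):\nabla v}\Theta+\frac{\kappa|\nabla\Theta|^2}{\Theta^2}.$$

**Lemma 4.1.** *Small strong solutions satisfy $\mathcal E'=-\mathcal D$. For small admissible states,*
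$$\mathcal E\simeq\|(v,\Theta-1)\|_{L^2}^2+\|\rho-1\|_{L^2(\Omega)}^2+|h|_1^2,\qquad\mathcal D\simeq\|\nabla(v,\Theta)\|_{L^2}^2 .$$

*Proof.* The regularity in $\mathbb E$ justifies differentiation in Lagrangian variables. Using (1.1), (1.2) and $|\Gamma|'=\int_\Gamma Hv\cdot n$, we find

$$
\begin{aligned}
\frac d{dt}\Big(\int\frac{\rho|v|^2}2+\sigma|\Gamma|+p_\infty|\Omega|\Big)&=-\int\mathbb S:\nabla v+\int_\Omega p\operatorname{div}v,\\
\frac d{dt}\int\rho c(\Theta-1-\log\Theta)&=-\mathcal D+\int\mathbb S:\nabla v-\int_\Omega(p-p_*\rho)\operatorname{div}v,\\
\frac d{dt}\,p_*\int_\Omega\rho\log\rho&=-p_*\int_\Omega\rho\operatorname{div}v .
\end{aligned}
$$

Their sum is $\mathcal E'=-\mathcal D$. The equivalence for $\mathcal D$ follows from (2.4).

By the mass constraint, the last three terms of $\mathcal E$ sum to

$$
\begin{aligned}
&p_*\int_\Omega\rho\log(R^3\rho)+\sigma(|\Gamma|-4\pi R^2)\\
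&\qquad+4\pi\sigma(R^2-1-\log R^2)+\frac{4\pi p_\infty}3(R^3-1-\log R^3).
\end{aligned}\tag{4.1}
$$

Since $R^{-3}$ is the mean of $\rho$, the first term is comparable to $\|\rho-R^{-3}\|_{L^2(\Omega)}^2$. The last two are comparable to $(R-1)^2$.

Let $\bar h$ be the mean of $h$. Then $R-1=\bar h+O(|h|_0^2)$. Expanding the area as in Fuglede [F] gives
$$|\Gamma|-4\pi R^2=\tfrac12\int_\Sigma\big(|\nabla h|^2-2(h-\bar h)^2\big)+O(\mathcal N|h|_1^2).$$
This quadratic form is $H^1$-coercive on harmonics of degree at least two. The first harmonics of $h$ are $O(|h|_0^2)$. The equivalence for $\mathcal E$ follows. ∎

*Remark.* By Jensen's inequality and the isoperimetric inequality, all four terms in (4.1) are nonnegative for arbitrary shapes and densities. So the spherical equilibrium is the global energy minimizer at fixed mass. The same decomposition applies to the energy of [LW1], and answers the question on global minimizers in §1.3 there.

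### The contraction inequality

**Proposition 4.2.** *There are $T\ge3$ and $\delta>0$ with the following property. If $\mathcal N_0\le\delta$, then for some $t_1\in[T/3,2T/3]$,*
$$\mathcal N(t_1)^2\le\tfrac12\mathcal N_0^2+C\min\Big\{\mathcal E(0),\ \int_0^1\|(v,\Theta-1)\|_{H^1(\mathbb R^3)}^2\,dt\Big\}.\tag{4.2}$$
*Also, for every $\epsilon>0$,*
$$|h(0)|_1^2\le\epsilon\mathcal N_0^2+C_\epsilon\Big(\int_0^1\mathcal D\,dt+\mathcal N_0^4\Big).\tag{4.3}$$

*Proof.* By (2.3), (3.2) and averaging, some $t_1\in[T/3,2T/3]$ satisfies
$$\mathcal N(t_1)^2\le\frac CT\mathcal N_0^2+C_T\big(\|U_0\|_{\rm w}^2+\mathcal N_0^4\big).\tag{4.4}$$
Fix $T$ so that $C/T\le\frac14$. From now on constants may depend on this $T$.

By (3.1) and Lemma 4.1, $\|U_0\|_{\rm w}^2\lesssim\mathcal E(0)+\mathcal N_0^4$. For small $\delta$ this gives the first bound in (4.2).

For the second bound, let $\mathcal Z$ denote any quantity of the form
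$$C\epsilon\mathcal N_0+C_\epsilon\Big(\Big(\int_0^1\mathcal D\Big)^{1/2}+\mathcal N_0^2\Big).$$
Choose $\gamma\in C_c^\infty(0,1)$ with integral one, and let $\varrho^\gamma,k^\gamma$ be the time averages against $\gamma$.

Take a field $\varphi$ from Lemma 2.3(b) with $\|\alpha_1\|_0+|\alpha_2|_{1/2}\le1$. Splitting off its $|y|^{-2}$ tail at a large radius gives
$$\Big|\int\bar\rho u\cdot\varphi\Big|\le\epsilon\|u\|_0+C_\epsilon\|\nabla u\|_0 .$$
Multiply (2.5) by $\gamma$ and integrate by parts in time. Using (3.2), we get $|\langle\mathcal B(\varrho^\gamma,k^\gamma),\varphi\rangle|\le\mathcal Z$.

The only constraint on $(\alpha_1,\alpha_2)$ is equality of their integrals. By duality, there is a constant $\lambda$ such that
$$\|p_*\varrho^\gamma-\lambda\|_0+|\sigma k^\gamma-\lambda|_{-1/2}\le\mathcal Z .$$
The evolution equations for $\varrho$ and $k$ also give $\|\varrho^\gamma-\varrho_0\|_0+|k^\gamma-k_0|_{-3/2}\le\mathcal Z$.

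It remains to bound $\lambda$. The mass constraint and (3.1) imply
$$\int_B\varrho_0+\int_\Sigma h(0)=O(\mathcal N_0^2),\qquad\int_\Sigma k_0+2\int_\Sigma h(0)=O(\mathcal N_0^2).$$
Eliminating $h(0)$ yields $\big|\frac2{3p_*}-\frac1\sigma\big|\,|\lambda|\le\mathcal Z$. The coefficient is nonzero because $p_*>2\sigma$. Therefore
$$\|\varrho_0\|_0+|k_0|_{-3/2}\le\mathcal Z.\tag{4.5}$$

Finally, since $\|(u_t,\theta_t)\|_{L^2L^2}\lesssim\mathcal N_0$, the trace inequality in time gives
$$\|(u_0,\theta_0)\|_0\le\epsilon\mathcal N_0+C_\epsilon\|(u,\theta)\|_{L^2(0,1;L^2)} .$$
Insert this and (4.5) into (4.4). Choosing first $\epsilon$ and then $\delta$ small proves (4.2).

By (3.1) and the barycentre condition, $|h(0)|_{1/2}\lesssim|k_0|_{-3/2}+\mathcal N_0^2$. Combining this with (4.5), and interpolating with $|h(0)|_3\le\mathcal N_0$, proves (4.3). ∎

### Iteration

At time $t_1$, recentre, relabel and apply Proposition 4.2 again. This produces times $0=t_0<t_1<\cdots$ with $1\le t_{j+1}-t_j\le2T/3$. Write $\mathcal N_j=\mathcal N(t_j)$ and $\mathcal E_j=\mathcal E(t_j)$. Then
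$$\mathcal N_{j+1}^2\le\tfrac12\mathcal N_j^2+C\mathcal E_j,\qquad\sup_{[t_j,t_j+T]}\mathcal N\le C\mathcal N_j.\tag{4.6}$$

Since $\mathcal E_j\le\mathcal E(0)\lesssim\mathcal N_0^2$, induction gives $\mathcal N_j\le C\mathcal N_0$, with $C$ independent of $j$. If $\varepsilon_0$ is small, all the states stay below the threshold $\delta$, so the construction continues indefinitely.

The local uniqueness in Proposition 3.2 can now be applied at any time. Consecutive solutions therefore agree on their overlaps and form a global strong solution. The same argument shows that it is unique. It satisfies $\mathcal N(t)\le C\mathcal N(0)$.

## 5. Decay

From now on all variables are Eulerian, and $\theta=\Theta-1$.

### Low frequencies

Define the entropy density $\eta=\rho c\log\Theta-p_*1_\Omega\,\rho\log\rho$. By (1.1) and (1.2), the following balances hold in distributions on all of $\mathbb R^3$:
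$$\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v-\mathbb S)+\nabla(p-2\sigma1_\Omega)=-\sigma(H-2)n\,\delta_\Gamma,\tag{5.1}$$
$$\partial_t\eta+\operatorname{div}\big(\eta v-\kappa\Theta^{-1}\nabla\Theta\big)=\varsigma.\tag{5.2}$$

Each of the quantities
$$\rho v-\rho_lv,\quad\mathbb S-2\mu_lDv,\quad\rho v\otimes v,\quad\eta-\rho_lc_l\theta,\quad\kappa\Theta^{-1}\nabla\Theta-\kappa_l\nabla\theta,\quad\eta v$$
has $L^1$ norm $O(\mathcal N)$. Indeed, each is a sum of terms supported in $\Omega$ and quadratic terms.

Every closed surface satisfies $\int_\Gamma Hn=\int_\Gamma n=0$. Hence the Fourier transform of the right side of (5.1) is $O(|\xi|\mathcal N)$, wherever the bubble is located. Taking the curl of (5.1) removes the gradient terms. For $|\xi|\le1$ we obtain

$$
\Big(\partial_t+\frac{\mu_l}{\rho_l}|\xi|^2\Big)\mathbb P\widehat{\rho v}=O(|\xi|\mathcal N),\qquad(\partial_t+\chi|\xi|^2)\hat\eta=\hat\varsigma+O(|\xi|\mathcal N).\tag{5.3}
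$$

Moreover $|\hat\varsigma|\le\mathcal D$ and $\int_0^\infty\mathcal D\le\mathcal E(0)$. Duhamel's formula gives, for $r\le1$,

$$
\sup_{s\le t}\int_{|\xi|<r}\big(|\mathbb P\hat v|^2+|\hat\theta|^2\big)(s)\,d\xi\lesssim\ell(r,t):=\ell_0(r)+r^3+r^5\Big(\int_0^t\mathcal N\Big)^2 .
$$

The gradient part of $v$ contains the slowly decaying monopole flow. For it we use $|\xi\cdot\hat v|\le\|\operatorname{div}v\|_{L^1(\Omega)}\lesssim\mathcal N$. It therefore contributes $O(r\mathcal N^2)$ to $\int_{|\xi|<r}|\hat v|^2$. Splitting frequencies at $r$, we conclude that
$$\|(v,\theta)(s)\|_{H^1}^2\lesssim r^{-2}\mathcal D(s)+r\mathcal N(s)^2+\ell(r,t)\qquad(s\le t).\tag{5.4}$$

### Proof of (i) and (ii)

Insert (5.4) into (4.2). For sufficiently small $r$ and $t_{j+1}\le t$,
$$\mathcal N_{j+1}^2\le\tfrac34\mathcal N_j^2+C_1r^{-2}(\mathcal E_j-\mathcal E_{j+1})+C\ell(r,t).$$
Put $L_j=\mathcal N_j^2+C_1r^{-2}\mathcal E_j$. Since $L_j\lesssim r^{-2}\mathcal N_j^2$, there is $c_0>0$ such that
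$$L_{j+1}\le(1-c_0r^2)L_j+C\ell(r,t).$$

Iterating from an index $i\le j$ and multiplying by $r^2$ gives
$$\mathcal E_j\lesssim(1-c_0r^2)^{j-i}\mathcal N_i^2+\ell(r,t).$$
By (4.6), the same bound holds for $\mathcal N_j^2$. Take $t_i$ to be the first restart time after $t/2$, and $t_j$ the last one before $t$. With $S(t)=\sup_{s\ge t}\mathcal N(s)^2$, we obtain, for large $t$ and some $c_1>0$,
$$\mathcal N(t)^2\le Ce^{-c_1r^2t}S(t/2)+C\ell(r,t).$$

Choose $r=K/\sqrt t$, with $K$ fixed so large that $Ce^{-c_1K^2}\le\frac14$. Then, for large $t$,
$$\mathcal N(t)^2\le\tfrac14S(t/2)+C\Big(\ell_0(K/\sqrt t)+t^{-3/2}+t^{-5/2}\Big(\int_0^t\mathcal N\Big)^2\Big).\tag{5.5}$$

Since $\mathcal N$ is bounded and $\ell_0(r)\to0$ as $r\to0$, the expression in parentheses tends to zero. Hence $\lim S\le\frac14\lim S$. This proves (i).

Now assume the hypothesis of (ii), and suppose $S(t)=O(t^{-\alpha})$ with $0\le\alpha\le\frac32$. Then (5.5) gives
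$$S(t)\le\tfrac14S(t/2)+Ct^{-\alpha'},\qquad\alpha'=\min\{\beta,\alpha+\tfrac12\}.$$
Since $2^{\alpha'}<4$, dyadic iteration yields $S(t)=O(t^{-\alpha'})$. Starting from $\alpha=0$, three such steps give $S(t)=O(t^{-\beta})$.

Finally, $b'=|\Omega|^{-1}\int_\Gamma(x-b)\,v\cdot n$, so $|b'|\lesssim\mathcal D^{1/2}$. Thus
$$\int_t^{2t}|b'|\lesssim\big(t\,\mathcal E(t)\big)^{1/2}=O(t^{(1-\beta)/2}).$$
For $\beta>1$ this is summable over dyadic intervals. This proves (ii). ∎

## 6. The thermal tail: proof of (iii)

In this section constants may depend on the solution. By (ii),
$$\mathcal N(t)\lesssim t^{-3/4},\qquad\int_t^\infty\mathcal D=\mathcal E(t)\lesssim t^{-3/2}.\tag{6.1}$$

### The temperature at large scales

The definitions give $\int\eta(0)+\mathcal E(0)=Q$, and we know that $\int_0^\infty\mathcal D=\mathcal E(0)$. Apply Duhamel's formula to (5.3) at frequency $\xi/\sqrt\lambda$ and time $\lambda s$. The error term is $O(|\xi|\lambda^{-1/4})$. By dominated convergence,
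$$\hat\eta(\xi/\sqrt\lambda,\lambda s)\to Qe^{-\chi s|\xi|^2},$$
boundedly on compact sets of $\xi$. Also $\hat\eta-\rho_lc_l\hat\theta=O(\mathcal N)$.

The rescaled temperature $\theta^\lambda(x,s)=\lambda^{3/2}\theta(\sqrt\lambda\,x,\lambda s)$ is bounded in $L^2$ by (6.1). Consequently, for each $s>0$,
$$\theta^\lambda(\cdot,s)\rightharpoonup\mathcal G(\cdot,s)\ \text{ in }L^2,\qquad\mathcal G(x,s)=\frac{Q\,e^{-|x|^2/(4\chi s)}}{\rho_lc_l\,(4\pi\chi s)^{3/2}}.\tag{6.2}$$
Weak lower semicontinuity at $s=1$ proves the lower bound in (iii).

To prove (1.3), fix $\phi\in C_c^\infty(0,\infty)$ and write $\langle z\rangle=\int z(\lambda s)\phi(s)\,ds$. Call $z$ *negligible* if $\int|z(\lambda s)\phi(s)|\,ds=o(\lambda^{-3/2})$.

By (6.1), the averages of $\mathcal D$ and $(\mathcal N\mathcal D)^{1/2}$ are $O(\lambda^{-5/2})$ and $O(\lambda^{-13/8})$. Both are therefore negligible, as is $\mathcal N\mathcal D^{1/2}$. Applying (4.3) at each time, with $\epsilon$ arbitrary, shows that $|h|_1^2$ is negligible too.

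### The temperature of the bubble

Let $\bar\theta=\frac3{4\pi}\int_\Omega\rho\theta$. We claim that
$$\lambda^{3/2}\langle\bar\theta\rangle\to\int\mathcal G(0,s)\phi(s)\,ds.\tag{6.3}$$

Use the coordinate $y=x-b(t)$, and let $\bar\kappa(y)$ be the conductivity for the unit spherical bubble. Let $\Phi$ be the radial solution of $-\operatorname{div}(\bar\kappa\nabla\Phi)=1_B/|B|$ that equals $(4\pi\kappa_l|y|)^{-1}$ outside $B$.

Take $\psi\in C_c^\infty$ equal to one near $\overline B$. For $d\ge1$, put $\Psi(y)=\Phi(y)\psi(y/d)$. Then
$$-\operatorname{div}(\bar\kappa\nabla\Psi)=\frac{1_B}{|B|}-d^{-3}\varpi(y/d),\qquad\varpi=\Delta\frac{\psi-1}{4\pi|y|}\in C_c^\infty,\qquad\int\varpi=1 .$$
The norms $\|\Psi\|_{L^\infty}$ and $\|\nabla\Psi\|_{L^2\cap L^\infty}$ are bounded uniformly in $d$, and $\|\Psi\|_{L^2}\lesssim\sqrt d$.

Testing (5.2) with $\Psi(x-b(t))$ gives
$$\frac d{dt}\int\eta\Psi=\int\eta\,(v-b')\cdot\nabla\Psi-\int\frac\kappa\Theta\nabla\theta\cdot\nabla\Psi+\int\varsigma\Psi .$$
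The first and last terms on the right are $O(\mathcal N\mathcal D^{1/2}+\mathcal D)$.

The symmetric difference of $\Omega$ and $b+B$ has volume $O(\mathcal N)$. Therefore
$$\|\kappa/\Theta-\bar\kappa\|_{L^2}+\|\rho1_\Omega-1_{b+B}\|_{L^{6/5}}\lesssim\mathcal N^{1/2}.$$
Since $\|\theta\|_{L^6}\lesssim\mathcal D^{1/2}$, it follows that
$$\bar\theta=\int\theta(b+d\,z,t)\,\varpi(z)\,dz-\frac d{dt}\int\eta\Psi+O\big((\mathcal N\mathcal D)^{1/2}+\mathcal D\big).$$

Take $d=\epsilon\sqrt\lambda$ and average. After integration by parts in time, the derivative term is $O(\lambda^{-1}\lambda^{-3/4}\sqrt d)=O(\sqrt\epsilon\,\lambda^{-3/2})$. Since $b$ is bounded, (6.2) and dominated convergence show that $\lambda^{3/2}$ times the average of the first term tends to
$$\iint\mathcal G(\epsilon z,s)\,\varpi(z)\phi(s)\,dz\,ds .$$
Letting $\epsilon\to0$ proves (6.3).

### The radius

Test the momentum balance with the Lipschitz field
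$$w=\frac y3\min\Big\{1,\frac{(1+h(y/|y|,t))^3}{|y|^3}\Big\},\qquad y=x-b(t).$$
It satisfies $\operatorname{div}w=1_\Omega$ exactly. A cutoff at infinity can be removed because $p-p_\infty\in L^6$. Since $w=y/3$ on $\Gamma$ and $\int_\Gamma Hy\cdot n=2|\Gamma|$, we obtain

$$
\frac d{dt}\int\rho v\cdot w-\int\rho v\cdot D_tw+\int\mathbb S:\nabla w=p_*\int_\Omega\rho\Theta-p_\infty|\Omega|-\frac{2\sigma}3|\Gamma|.\tag{6.4}
$$

The right side equals
$$\frac{4\pi}3\Big(p_*\bar\theta-(3p_\infty+4\sigma)(R-1)\Big)+O(|h|_1^2).$$

On the left, the kinematic condition reads $h_t=(v-b')\cdot n/(\omega\cdot n)$. Thus $\|D_tw\|_{L^2}\lesssim|b'|+|h_t|_0+\|v\|_{L^6}\lesssim\mathcal D^{1/2}$, and the second term of (6.4) is $O(\mathcal N\mathcal D^{1/2})$.

The gas contributes $\zeta|\Omega|'$ to the viscous term. In the liquid, replace $w$ by $w_0=y/(3|y|^3)$, with an error $O(\mathcal N\mathcal D^{1/2})$. The field $w_0$ is a harmonic gradient, and $(\nabla w_0)n=-\frac23n+O(\mathcal N)$ on $\Gamma$. Integration by parts therefore gives
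$$\int\mathbb S:\nabla w=\big(\zeta+\tfrac43\mu_l\big)|\Omega|'+O(\mathcal N\mathcal D^{1/2}).$$

Hence, up to negligible terms, $p_*\bar\theta-(3p_\infty+4\sigma)(R-1)$ is the time derivative of a quantity of size $O(\mathcal N)$. The average of such a derivative is $O(\lambda^{-7/4})$. We conclude that
$$(3p_\infty+4\sigma)\langle R-1\rangle=p_*\langle\bar\theta\rangle+o(\lambda^{-3/2}).$$
Together with (6.3), this is (1.3). The theorem is proved. ∎
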